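# Threshold of spontaneous symmetry breaking in a half-trapped coupler with fractional diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically two attractively coupled fractional nonlinear Schrödinger equations with a double-well potential acting on only one field. Spontaneous symmetry breaking (SSB) of ground state (GS) solitons in this system has so far been known from simulations. For Lévy index $1<\alpha<2$, we prove that SSB occurs at some power if and only if $g_{12}^2>g_1g_2$. For distant wells and strong interactions, we derive the asymptotically exact phase boundary and asymmetry ratio. The threshold is the sum of an algebraic tunneling term and a term caused by the absence of a trap in the partner field. There is one GS below the boundary, and exactly two in a range above it. The same law governs metastable states for $\alpha\le1$. Consequently, spectrally stable asymmetric solitons exist at every Lévy index.

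**Keywords:** Spontaneous symmetry breaking; Lévy index; Fractional Schrödinger equations; Half-trapped systems.

## I. Introduction

Solitons in a symmetric guiding structure need not share its symmetry. In a double well, diffraction favors an even profile, whereas attraction favors gathering the power in one well. The point at which this balance changes is the basic quantity describing spontaneous symmetry breaking (SSB).

Fractional diffraction [1,2] alters the balance, because it couples distant points directly and gives bound states algebraic tails. Its effects have been studied numerically for linear tunneling [3] and for SSB in double wells [4] and dual-core couplers [5].

Rigorous results on SSB are most complete for one field with ordinary diffraction. Ground states (GS) become asymmetric under strong attraction [6], and for distant wells the threshold is proportional to the tunneling splitting [7]. For two attractive fields in confining traps, Guo *et al.* [8] proved SSB near collapse. In the fractional case, Liu, Zhang and Zuo [9] proved uniqueness at small coupling and SSB near collapse, both for Lévy index (LI) $\alpha=1$. Liu and Zuo [10] classified the existence of GS at fixed total power for mass-critical nonlinearities. These two-field results do not locate the transition.

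In half-trapped systems, one field has no potential and is localized by its partner [11,12]. Dos Santos and Cardoso [13] introduced a fractional model of this kind with nonlinear coupling. Their simulations showed SSB in both fields, even with self-defocusing nonlinearities, and gave phase diagrams and critical values of the LI. The objective here is to determine that transition analytically. We prove a necessary and sufficient condition for SSB, derive the phase boundary, count the GS on either side, and establish their stability. The boundary contains a term with no counterpart in the one-field law of Ref. [7].

Section II presents the model, Section III states and proves the results, and Section IV concludes.

## II. Theoretical model

The coupled fractional nonlinear Schrödinger equations of Ref. [13] are

$$
\begin{aligned}
i\partial_z\phi_1&=A\phi_1+(g_1|\phi_1|^2+g_{12}|\phi_2|^2)\phi_1+U\phi_1,\\
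i\partial_z\phi_2&=A\phi_2+(g_2|\phi_2|^2+g_{12}|\phi_1|^2)\phi_2,
\end{aligned}\tag{1}
$$

where $A=\frac12(-\partial_x^2)^{\alpha/2}$ and $0<\alpha<2$. The potential is

$$
U=V_++V_-,\qquad V_\pm(x)=V(x\mp x_0),\qquad V(x)=-U_0\,\mathrm{sech}^2x,\tag{2}
$$

with $U_0>0$ and $x_0\ge1$. In particular, $U(0)-\min U\ge0.16\,U_0$. The powers $P_j=\int|\phi_j|^2$ are conserved, and $P=P_1+P_2$. We write $\|\cdot\|$ for the $L^2$ norm and $\langle x\rangle=(1+x^2)^{1/2}$. The diffraction energy is

$$
T[v]=\langle v,Av\rangle=\iint|v(x)-v(y)|^2d\nu,\qquad
d\nu=\frac{C_\alpha}{4}\frac{dx\,dy}{|x-y|^{1+\alpha}},\tag{3}
$$

with $C_\alpha=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)$. For a weight $r\ge0$, we set

$$
D_r[\eta]=\iint r(x)r(y)[\eta(x)-\eta(y)]^2d\nu .
$$

Throughout, we assume $g_{12}<\min\{g_1,g_2\}$. This includes every self-defocusing system with attractive coupling. With $G=g_1+g_2-2g_{12}>0$, define

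$$
s=\frac{g_2-g_{12}}{G}\in(0,1),\qquad \Lambda=PG,\qquad \kappa=\frac{P(g_{12}^2-g_1g_2)}{G},\tag{4}
$$

and put $s_1=s$, $s_2=1-s$. The parameters $s,\Lambda,\kappa$ can be chosen independently, since

$$
Pg_1=\Lambda s_2^2-\kappa,\qquad Pg_2=\Lambda s_1^2-\kappa,\qquad Pg_{12}=-\Lambda s_1s_2-\kappa .
$$

Let $\phi_j=\sqrt P\,u_j$, $\rho_j=|u_j|^2$, $\rho=\rho_1+\rho_2$, $f=\sqrt\rho$ and $w=\rho_1-s\rho$. The energy per unit power is

$$
\mathcal E[u]=T[u_1]+T[u_2]+\int\Big(U\rho_1+\frac\Lambda2w^2-\frac\kappa2\rho^2\Big).\tag{5}
$$

A GS is a minimizer of $\mathcal E$ over $u_j\in H^{\alpha/2}\cap L^4$ with $\int\rho=1$. By Eq. (3), $T[|v|]<T[v]$ unless $v$ has constant phase. We therefore count GS up to the two constant phases and take $u_j\ge0$.

Completing the square gives

$$
\mathcal E[u]+\frac{\|U\|^2}{2\Lambda}=\mathcal F[f]+X[u]+\frac{\|\Lambda w+U\|^2}{2\Lambda},\tag{6}
$$

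where

$$
\mathcal F[f]=\langle f,Hf\rangle-\frac\kappa2\int f^4,\qquad H=A+sU,\qquad X[u]=T[u_1]+T[u_2]-T[f].
$$

A *locked* state $u_j=\sqrt{s_j}\,v$ has $w=0$ and $\mathcal E[u]=\mathcal F[v]$. Such density locking is familiar from Bose mixtures near collapse [14]. As in Ref. [13], we measure SSB by

$$
\Theta_j=\frac{\int_0^\infty\rho_j-\int_{-\infty}^0\rho_j}{\int\rho_j}.\tag{7}
$$

The phase boundary involves the single-well operator $h=A+sV$, which we then require to have a negative eigenvalue. A broad trial function shows that this always holds for $\alpha>1$. The trial function $\mathrm{sech}\,x$ and Jensen's inequality show that it holds whenever $sU_0>\frac34\,3^{-\alpha/2}$. The lowest eigenvalue $-\omega$ is simple, with a positive, even, normalized eigenfunction $\psi$. We define

$$
I=\int\psi^4,\qquad J=\frac{D_\psi[V/\psi^2]}{4s_1s_2},\qquad \Delta=\frac{C_\alpha\big(\int\psi\big)^2}{(2x_0)^{1+\alpha}}.\tag{8}
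$$

## III. Analytical results

Our main tool is the known convexity of the kinetic energy as a function of the density [15,16], used with its remainder. For $v,\tilde v\ge0$, write $(v,\tilde v)=r(\cos\theta,\sin\theta)$ with $0\le\theta\le\pi/2$. Equation (3) gives

$$
\begin{aligned}
T[v]+T[\tilde v]-T[r]&=\iint4r(x)r(y)\sin^2\frac{\theta(x)-\theta(y)}2\,d\nu\\
&\ge\iint r(x)r(y)\frac{[\cos^2\theta(x)-\cos^2\theta(y)]^2}{\sin^2[\theta(x)+\theta(y)]}\,d\nu\ \ge\ D_r[\cos^2\theta],
\end{aligned}\tag{9}
$$

where $0/0$ is read as $0$. This has three consequences.

First, $X\ge0$. The resulting comparison with a scalar problem is also used in Refs. [8,10].

Second, adding a locked density $Q^2$ leaves $w$ unchanged. Hence, for $\kappa\ge0$,

$$
\mathcal E\big[(\rho_1+s_1Q^2)^{1/2},(\rho_2+s_2Q^2)^{1/2}\big]\le\mathcal E[u]+\mathcal F[Q].\tag{10}
$$

Third, let $u$ and $\tilde u$ be two GS, and define

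$$
r_j^2=\frac{\rho_j+\tilde\rho_j}2,\quad \sigma_j=\frac{\rho_j-\tilde\rho_j}2,\quad \eta_j=\frac{\sigma_j}{r_j^2},\quad \sigma=\sigma_1+\sigma_2,\quad \sigma_w=\sigma_1-s\sigma .
$$

The state $(r_1,r_2)$ is admissible, so its energy is at least $\frac12(\mathcal E[u]+\mathcal E[\tilde u])$. Applying Eq. (9) to $(u_j,\tilde u_j)/\sqrt2$, we obtain

$$
\frac12\sum_jD_{r_j}[\eta_j]+\Lambda\|\sigma_w\|^2\le\kappa\|\sigma\|^2.\tag{11}
$$

We often argue along sequences of parameters. We suppress the index and pass to subsequences without comment, in particular to obtain almost everywhere (a.e.) convergence.

We also use the standard splitting of bounded sequences in $H^{\alpha/2}$ [17,18]. If $x_0\to\infty$, let $F^\pm$ be the weak limits of $f(\cdot\pm x_0)$, and put $F^0=f-F^+(\cdot-x_0)-F^-(\cdot+x_0)$. Up to $o(1)$, both $\|f\|^2$ and $T[f]$ are the sums of the three contributions. For $\alpha>1$, so is $\int f^4$. Only $F^\pm$ contribute to $\int Uf^2$.

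### A. Symmetric and asymmetric states

**Theorem 1.**

(a) *If $g_{12}^2\le g_1g_2$, then for every $\alpha$, $P$ and $x_0$ there is at most one GS, and it is even.*

(b) *Let $g_{12}^2>g_1g_2$. For $\alpha<1$, the energy is unbounded below. For $\alpha>1$, GS exist at every power. As $P\to\infty$, they concentrate at a minimum of $U$, with $|\Theta_{1,2}|\to1$ and $P_1/P\to s$.*

*Proof of (a).* Here $\kappa\le0$. Equation (11) forces $\sigma_w=0$ and makes $\eta_j$ constant where $r_j>0$. Since $\int\sigma=0$, we get $\int\sigma_j=0$, and hence $\sigma_j=0$. The unique GS coincides with its mirror image. ∎

*Proof of (b).* For $\alpha<1$, a locked state of width $\ell$ has energy $c_1\ell^{-\alpha}-c_2\ell^{-1}+O(1)$ with $c_2>0$. This tends to $-\infty$ as $\ell\to0$.

Let $\alpha>1$. For $\|f\|=1$, the Gagliardo–Nirenberg inequality gives $\int f^4\le\|f\|_\infty^2\le CT[f]^{1/\alpha}$, so minimizing sequences are bounded in $H^{\alpha/2}$.

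Let $e_0(\kappa)$ be the infimum of $\mathcal F$ at unit norm when $U=0$. Scaling gives $e_0(\kappa)=\kappa^{\alpha/(\alpha-1)}e_0(1)<0$. At squared norm $m$, the infimum is $me_0(m\kappa)=m^\beta e_0(\kappa)$ with $\beta>1$. A minimizing sequence cannot tend to zero uniformly, so after translations it has a weak limit of squared norm $m>0$. The Brezis–Lieb lemma [18] gives $m^\beta+(1-m)^\beta\ge1$, so $m=1$. Thus these sequences are compact up to translations, and a free minimizer exists.

Now let $u$ be the weak limit of a minimizing sequence for $\mathcal E$, with $\int\rho=1-m$. The same lemma and $X\ge0$ give

$$
\inf\mathcal E\ge\mathcal E[u]+me_0(m\kappa).
$$

If $m>0$, take for $Q$ in Eq. (10) a free minimizer of squared norm $m$. Since $U<0$, we obtain the opposite strict inequality. Hence $m=0$. The sequence converges in $L^2$ and $L^4$, and therefore in $H^{\alpha/2}$, to a GS.

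The behavior as $P\to\infty$ is a case of the following lemma. ∎

**Lemma.** *Fix $\alpha>1$, $s$ and $U_0$. Suppose that $\Lambda\to\infty$ and $\kappa+x_0\to\infty$, with $\kappa$ bounded below by a positive constant. Then the GS satisfy $|\Theta_{1,2}|\to1$ and $P_1/P\to s$. If $\kappa\to\infty$, they concentrate at points $y$ with $U(y)-\min U\to0$.*

*Proof.* Locked trial states give $\inf\mathcal E\le\inf\mathcal F$. By Eq. (6),

$$
\mathcal F[f]\le\inf\mathcal F+\frac{\|U\|^2}{2\Lambda},\qquad \|w\|\le\frac{2\|U\|}{\Lambda}.
$$

Suppose first that $\kappa\to\infty$. After rescaling lengths by $\kappa^{-1/(\alpha-1)}$, $f$ becomes a minimizing sequence for $e_0(1)$. Hence $\rho$ concentrates at points $y$. Comparison with a free minimizer placed at a minimum of $U$ yields

$$
e_0(\kappa)+sU(y)\le e_0(\kappa)+s\min U+o(1).
$$

Since $U$ is uniformly Lipschitz and $U(0)-\min U\ge0.16\,U_0$, the points $y$ stay away from the origin.

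Suppose instead that $\kappa$ has a finite limit, still called $\kappa$, and that $x_0\to\infty$. Let $e_1(\kappa)$ be the infimum of $\mathcal F$ at unit norm with $V$ in place of $U$. Then $\inf\mathcal F\le e_1(\kappa)+o(1)$ and $e_1<e_0<0$. Moreover, $e_1$ is strictly decreasing, because negative energy keeps $\int f^4$ away from zero along minimizing sequences. If $m_\pm$ and $m_0$ are the limiting squared norms of $F^\pm$ and $F^0$, splitting gives

$$
e_1(\kappa)\ge m_+e_1(m_+\kappa)+m_-e_1(m_-\kappa)+m_0e_0(m_0\kappa).
$$

Since $m_++m_-+m_0=1$, this forces $m_+=1$ or $m_-=1$.

In both cases, $\rho$ is tight around one point, and its weight on one half-line tends to $1$. Together with $|w|\le\rho$ and $\|w\|\to0$, this gives $\int|w|\to0$. The claims follow from $|\rho_j-s_j\rho|=|w|$. ∎

Theorem 1 is consistent with the profiles of Ref. [13]. The symmetric examples in its Fig. 1 satisfy $g_{12}^2\le g_1g_2$, and the asymmetric ones in its Fig. 2 satisfy the opposite inequality. However, the asymmetric states in its Figs. 4(d,f) cannot be GS for the captioned values $g_1=g_2=-g_{12}=2$.

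The theorem also shows that, for $\kappa>0$, the critical LI for global minimizers is $1$, whatever the coupling. A numerical critical value above $1$ therefore cannot mark the disappearance of the GS.

### B. Phase diagram

For $\alpha\le1$, we exclude collapse by minimizing $\mathcal E$ over states with $\rho\le M$. Here $M$ is any fixed constant that is sufficiently large in terms of $\alpha$, $s$ and $U_0$. We call these minimizers *metastable GS*. The proof shows that they stay strictly below the bound, so they are exact stationary solutions of Eq. (1). Equation (11) applies to them too, because averaging densities preserves the bound.

Define

$$
\boxed{\ \kappa_c=\frac1I\left[\frac{C_\alpha\big(\int\psi\big)^2}{(2x_0)^{1+\alpha}}+\frac{16J}{\Lambda^2}\right].}\tag{12}
$$

Set $\Theta_*=0$ for $\kappa\le\kappa_c$. For $\kappa>\kappa_c$, let $\Theta_*\in(0,1)$ be the unique root of

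$$
\kappa I=\frac{\Delta}{\sqrt{1-\Theta_*^2}}+\frac{16J}{\Lambda^2(1-\Theta_*^2)^2}.\tag{13}
$$

**Theorem 2.** *Fix $\alpha\in(0,2)$, $s$ and $U_0$ such that $h$ has a negative eigenvalue, and fix $M$ as above. For each $\varepsilon\in(0,1)$ there is $K$ such that the following statements hold whenever $x_0\ge K$ and $\Lambda\ge K$. For $\alpha>1$, they concern the GS for all $\kappa\ge0$. For $\alpha\le1$, they concern the metastable GS for $0\le\kappa\le1/K$.*

(a) *Such states exist, and each satisfies $\big||\Theta_{1,2}|-\Theta_*\big|\le\varepsilon$ and $|P_1/P-s|\le\varepsilon$.*

(b) *If $\kappa\le(1-\varepsilon)\kappa_c$, there is exactly one, and it is even.*

(c) *If $\kappa\ge(1+\varepsilon)\kappa_c$, each of them is asymmetric in both components. If also $\kappa\le\kappa_c/\varepsilon$, there are exactly two, which are mirror images.*

No relation between $x_0$ and $\Lambda$ is required.

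*Proof.* It suffices to verify the claims along subsequences of an arbitrary sequence with $x_0,\Lambda\to\infty$. If $\kappa$ stays away from zero, then $\alpha>1$ and $\Theta_*\to1$, and Theorem 1 and the Lemma apply. We may thus assume $\kappa\to0$.

**Step 1: the linear double well.** For $b>0$, the kernel $R_b$ of $(A+b)^{-1}$ is the Laplace transform of the positive kernel of $e^{-tA}$. It is positive and integrable, and $|x|^{1+\alpha}R_b(x)\to C_\alpha/(2b^2)$ as $|x|\to\infty$ [19,20]. With $Y=-sV\psi$, we have $\psi=R_\omega*Y$. Hence

$$
\int Y=\omega\int\psi,\qquad |x|^{1+\alpha}\psi(x)\to\frac{C_\alpha}{2\omega}\int\psi .\tag{14}
$$

Iterating the eigenvalue equation puts $\psi$ in every space $H^k$. Thus $\psi$ is comparable to $\langle x\rangle^{-1-\alpha}$, and $\zeta=V/\psi$ and $V/\psi^2$ decay exponentially together with their first derivatives. In particular, $0<J<\infty$. The ground-state representation $\langle\psi\eta,(h+\omega)\psi\eta\rangle=D_\psi[\eta]$ [21] gives

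$$
\langle\zeta,(h+\omega)\zeta\rangle=4s_1s_2J.
$$

Write $\psi_\pm=\psi(\cdot\mp x_0)$ and $\zeta_\pm=\zeta(\cdot\mp x_0)$. Choose $\gamma>0$ with $2\gamma\le\omega$ such that $h\ge-\omega+2\gamma$ on $\psi^\perp$. If normalized functions of bounded energy are orthogonal to $\psi_\pm$, their limits $F^\pm$ are orthogonal to $\psi$. Splitting therefore gives $H\ge-\omega+\gamma$ on $\{\psi_+,\psi_-\}^\perp$ for large $x_0$. So $H$ has at most two eigenvalues below $-\omega+\gamma$.

The residual $(H+\omega)\psi_\pm=sV_\mp\psi_\pm$ has norm $O(\Delta)$, and $\langle\psi_+,\psi_-\rangle=O(\Delta)$. By the spectral theorem, there are exactly two such eigenvalues, $\lambda_e$ and $\lambda_o$, both equal to $-\omega+O(\Delta)$. Their normalized even and odd eigenfunctions $\varphi_e,\varphi_o$ lie within $O(\Delta)$ of $(\psi_+\pm\psi_-)/\sqrt2$. The eigenvalues differ from the Rayleigh quotients of these combinations by $O(\Delta^2)$. With $\chi_\pm=(\varphi_e\pm\varphi_o)/\sqrt2$, Eq. (14) yields

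$$
\lambda_o-\lambda_e=2\!\int\! Y(x)\psi(x-2x_0)\,dx+O(\Delta^2)=[1+o(1)]\Delta,\qquad \|\chi_\pm-\psi_\pm\|=O(\Delta).\tag{15}
$$

**Step 2: existence and decay.** Let $N(\rho)=\rho^2$ for $\rho\le M$, and $N(\rho)=2M\rho-M^2$ otherwise. Define $\mathcal E_M$ by replacing $\rho^2$ with $N(\rho)$ in Eq. (5), on states in $H^{\alpha/2}$ with $w\in L^2$.

Minimizing sequences for $\mathcal E_M$ are bounded. Suppose that the weak limit $u$ has $\int\rho=1-m$. Since $M\rho-N(\rho)/2\ge0$, Fatou's lemma and weak lower semicontinuity give

$$
\inf\mathcal E_M\ge\mathcal E_M[u]-\kappa Mm .
$$

Adding the locked density $m\varphi_e^2$, as in Eq. (10), gives $\inf\mathcal E_M\le\mathcal E_M[u]+m\lambda_e$. Since $\lambda_e<-\kappa M$, we have $m=0$, and a minimizer exists.

Any nonnegative minimizer solves $Au_j+W_ju_j=\mu u_j$, with

$$
W_1=U+s_2\Lambda w-\tfrac\kappa2N'(\rho),\qquad W_2=-s_1\Lambda w-\tfrac\kappa2N'(\rho).
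$$

The locked trial state $\varphi_e$ gives $\mathcal E_M[u]\le\lambda_e$. Equation (6), with the truncated nonlinearity, then implies

$$
\|\Lambda w+U\|^2\le\|U\|^2+2\Lambda\kappa M,
$$

so $\Lambda\|w\|^2\to0$. Since $\rho N'\ge N$, we have $\mu\le\mathcal E_M[u]+\Lambda\|w\|^2/2\le-\omega+o(1)$. Consequently,

$$
u\cdot Au=\mu\rho-U\rho_1-\Lambda w^2+\tfrac\kappa2\rho N'(\rho)\le(|U|-\omega/2)\rho .
$$

We now use Kato's inequality in semigroup form. Positivity of $e^{-tA}$ gives

$$
(1-e^{-tA})f\le(u/f)\cdot(1-e^{-tA})u,
$$

where $u/f=0$ at zeros of $f$. Divide by $t$ and integrate against $R_{\omega/2}*\varphi$, with $0\le\varphi\in C_c^\infty$. Since $Au\in L^1+L^2$, we may let $t\to0$. The result is $f\le R_{\omega/2}*(|U|f)$.

By Fourier transformation, the $k$-fold convolution power of $R_{\omega/2}$ belongs to $L^2$ when $k\alpha>1/2$. Iterating the inequality $k$ times bounds $\|f\|_\infty$. One more application gives

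$$
f(x)\le C_1\sum_\pm\langle x\mp x_0\rangle^{-1-\alpha},\tag{16}
$$

with $C_1$ depending only on $\alpha,s,U_0$.

Take $M>\max\{4C_1^2,2\|\psi\|_\infty^2\}$. The minimizers of $\mathcal E_M$ are then exactly the minimizers of $\mathcal E$ subject to $\rho\le M$. For $\alpha>1$ and $\kappa\le1$, every GS has negative energy and hence, by the Gagliardo–Nirenberg inequality, a uniformly bounded density. For large $M$, these minimizers are therefore the GS.

**Step 3: upper bound on the energy.** Put $\delta=\kappa+\Delta+\Lambda^{-2}$, and assume that $(\kappa,\Delta,\Lambda^{-2})/\delta\to(k,d,l)$. Define

$$
\hat{\mathcal E}=\mathcal E_M+\frac{\|U\|^2}{2\Lambda}-\lambda_e
=\sum_j\langle u_j,(H-\lambda_e)u_j\rangle+\frac{\|\Lambda w+U\|^2}{2\Lambda}-\frac\kappa2\int N(\rho)\tag{17}
$$

and

$$
\Phi(\Theta)=\frac d2\Big(1-\sqrt{1-\Theta^2}\Big)+\frac{4Jl}{1-\Theta^2}-\frac{kI}4(1+\Theta^2).\tag{18}
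$$

The middle term of $\Phi$ is omitted if $l=0$.

Fix $\Theta\in(-1,1)$, and let $b_\pm=\sqrt{(1\pm\Theta)/2}$. Consider the trial state

$$
u_1=\sqrt{s_1}\,p+\sqrt{s_2}\,q,\qquad u_2=\sqrt{s_2}\,p-\sqrt{s_1}\,q,
$$

$$
p=\sum_\pm b_\pm\chi_\pm,\qquad q=-\frac1{2\Lambda\sqrt{s_1s_2}}\sum_\pm\frac{\zeta_\pm}{b_\pm}.
$$

It has $\rho=p^2+q^2$ and $w=2\sqrt{s_1s_2}\,pq+(1-2s)q^2$. By Step 1, $\|\Lambda w+U\|=O(\Delta+\Lambda^{-1})$. Normalization multiplies the state by $1+O(\Lambda^{-2})$ and preserves this estimate. The middle term of Eq. (17) is thus $o(\delta)$.

The first term of Eq. (17) is the sum of

$$
\langle p,(H-\lambda_e)p\rangle=\tfrac12(\lambda_o-\lambda_e)(b_+-b_-)^2
$$

and

$$
\langle q,(H-\lambda_e)q\rangle=\Lambda^{-2}\big[J(b_+^{-2}+b_-^{-2})+o(1)\big].
$$

Finally, $N$ is Lipschitz, so $\int N(\rho)\to I(b_+^4+b_-^4)$. Therefore

$$
\limsup\,\delta^{-1}\min\hat{\mathcal E}\le\Phi(\Theta).
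$$

**Step 4: lower bound and asymmetry ratio.** For a nonnegative minimizer, Step 3 and $\int N(\rho)\le2M$ give

$$
\langle f,(H-\lambda_e)f\rangle+X+\frac{\|\Lambda w+U\|^2}{2\Lambda}\le C\delta .\tag{19}
$$

Let $a_\pm=\langle\chi_\pm,f\rangle$. The spectral gap implies

$$
f=a_+\psi_++a_-\psi_-+O(\sqrt\delta)\quad\text{in }L^2.\tag{20}
$$

Since $f\ge0$, we have $a_\pm\to\sqrt{(1\pm\Theta)/2}$ for some $\Theta\in[-1,1]$. The first term of Eq. (19) is at least $\frac12(\lambda_o-\lambda_e)(a_+-a_-)^2$, and $\int N(\rho)\to I(1+\Theta^2)/2$. If $l=0$, this proves $\liminf\hat{\mathcal E}/\delta\ge\Phi(\Theta)$.

Suppose that $l>0$, so that $\delta=O(\Lambda^{-2})$. Equation (19) gives $\Lambda w(\cdot\pm x_0)\to-V$ locally in $L^2$. Since $\rho\ge|w|$, the integral of $\rho$ over $B_\pm=\{|x\mp x_0|<1\}$ is at least $c/\Lambda$. Equation (20) then gives $|a_\pm|\ge c'\Lambda^{-1/2}$, and hence $f(\cdot\pm x_0)/a_\pm\to\psi$ locally in $L^2$. Around each well, it follows that

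$$
\Lambda a_\pm^2\,w/\rho\to-V/\psi^2\quad\text{a.e.}
$$

Apply Eq. (9) to $(u_1,u_2)$, for which $\cos^2\theta=s+w/\rho$. Let $X_\pm$ be the part of the first integral there in which $\pm x>0$ and $\pm y>0$. Fatou's lemma gives

$$
\liminf a_\pm^2\Lambda^2X_\pm\ge D_\psi[V/\psi^2]>0 .
$$

Because $X=O(\Lambda^{-2})$, neither $a_+$ nor $a_-$ tends to zero. Thus $w/\rho\to0$ a.e. around each well, and the denominator in Eq. (9) tends to $4s_1s_2$. A second application of Fatou's lemma gives

$$
\liminf\Lambda^2X\ge J\lim\,(a_+^{-2}+a_-^{-2})=\frac{4J}{1-\Theta^2}.
$$

Again $\liminf\hat{\mathcal E}/\delta\ge\Phi(\Theta)$.

Together with Step 3, this shows that $\Theta$ minimizes $\Phi$. Now

$$
\Phi'(\Theta)=\frac\Theta2\left[\frac d{\sqrt{1-\Theta^2}}+\frac{16Jl}{(1-\Theta^2)^2}-kI\right].\tag{21}
$$

If $d+l>0$, the bracket increases strictly to infinity with $\Theta^2$. If $d=l=0$, the minimizers are $\pm1$. In either case, $|\Theta|=\lim\Theta_*$.

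Equation (19) also gives $\|w\|\to0$. By Eq. (20) and $|w|\le\rho$, it follows that $\int|w|\to0$. Since $|u_j-\sqrt{s_j}f|^2\le|w|$,

$$
\big\|u_j-\sqrt{s_j}\,(a_+\psi_++a_-\psi_-)\big\|\to0 .\tag{22}
$$

This proves (a). It also proves the asymmetry in (c), because Eq. (13) gives $(1-\Theta_*^2)^2\le(1+\varepsilon)^{-1}$ there.

**Step 5: counting the states.** In the ranges where a count is claimed, $d+l>0$ and $kI\ne d+16Jl$. Equation (21) then shows that $|\Theta|<1$ and $\Phi''(\Theta)>0$ at each minimizer of $\Phi$. Suppose that there are distinct minimizers $u,\tilde u$ with the same limit $\Theta$. From now on, $a_\pm$ denotes $\sqrt{(1\pm\Theta)/2}$.

We use Eq. (11) and put $n=\|\sigma\|$. If $n=0$, then $\sigma_w=0$ and $u=\tilde u$. Hence $n>0$, and

$$
D_{r_j}[\eta_j]\le2\kappa n^2,\qquad \|\sigma_w\|\le n\sqrt{\kappa/\Lambda}.
$$

Let $c_j^\pm$ be the average of $\eta_j$ over $B_\pm$ with weight $r_j$. By Eq. (22), $\int_{B_\pm}r_j$ is bounded away from zero. For $\pm x>0$, Jensen's inequality and Eq. (16) give

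$$
\int_{B_\pm}r_j(y)\frac{[\eta_j(x)-\eta_j(y)]^2}{|x-y|^{1+\alpha}}dy
\ge c\,\frac{[\eta_j(x)-c_j^\pm]^2}{\langle x\mp x_0\rangle^{1+\alpha}}
\ge c'r_j(x)[\eta_j(x)-c_j^\pm]^2 .
$$

Multiplying by $r_j(x)$ and integrating, we find

$$
\int_{\pm x>0}r_j^2(\eta_j-c_j^\pm)^2\le C\kappa n^2=o(n^2).\tag{23}
$$

On each half-line, therefore, $\sigma_j=c_j^\pm r_j^2+o(n)$ in $L^1\cap L^2$. By Eqs. (16) and (22), also $r_j^2=s_ja_\pm^2\psi_\pm^2+o(1)$ in the same norms.

Since $\|\sigma_j\|=O(n)$, the ratios $c_j^\pm/n$ are bounded. Since $\|\sigma_w\|=o(n)$, their limits do not depend on $j$. The conditions $\int\sigma=0$ and $\|\sigma\|=n$ then show that, a.e. around the wells,

$$
\frac{\eta_j}n\to\pm\frac\tau{a_\pm^2},\qquad \frac\sigma n\to\pm\tau\psi^2,\qquad\text{with }\ \tau^2=\frac1{2I}.
$$

Split $\frac12\sum_jD_{r_j}[\eta_j]$ into $S_++S_-+S_\times$, according to whether $x$ and $y$ are both positive, both negative, or of opposite signs. In $S_\times$, center one variable at each well. Then $|x-y|/(2x_0)\to1$ pointwise, and Fatou's lemma gives

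$$
\liminf\frac{S_\times}{\Delta n^2}\ge\frac{a_+a_-}4\Big(\frac\tau{a_+^2}+\frac\tau{a_-^2}\Big)^2=\frac1{I(1-\Theta^2)^{3/2}}.\tag{24}
$$

If $l>0$, we also need $S_\pm$. In this case $\Lambda\|\sigma_w\|/n=O(\Lambda^{-1/2})$. Let $\bar\rho$ and $\bar w$ be the averages of $\rho$ and $w$ over the two states. Then, a.e. around the wells,

$$
\frac\Lambda n(\eta_1-\eta_2)=\frac\Lambda n\,\frac{\bar\rho\,\sigma_w-\bar w\,\sigma}{r_1^2r_2^2}\ \to\ \pm\frac{\tau}{s_1s_2a_\pm^4}\frac V{\psi^2}.
$$

Use the elementary inequality

$$
\beta_1y_1^2+\beta_2y_2^2\ge\frac{\beta_1\beta_2}{\beta_1+\beta_2}(y_1-y_2)^2
$$

with $\beta_j=r_j(x)r_j(y)$ and $y_j=\eta_j(x)-\eta_j(y)$. The weight on the right tends to $s_1s_2a_\pm^2\psi(x)\psi(y)$. Fatou's lemma yields

$$
\liminf\frac{\Lambda^2S_\pm}{n^2}\ge\frac{\tau^2D_\psi[V/\psi^2]}{2s_1s_2a_\pm^6}=\frac J{Ia_\pm^6}.\tag{25}
$$

Dividing Eq. (11) by $\delta n^2$ and inserting Eqs. (24) and (25), we arrive at

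$$
\frac d{(1-\Theta^2)^{3/2}}+Jl\,(a_+^{-6}+a_-^{-6})-kI\le0 .
$$

The left side equals $2\Phi''(\Theta)$, which is positive. This is a contradiction.

Thus each minimizer of $\Phi$ corresponds to at most one state. Below the threshold, that state is unique and hence even. Above it, existence and reflection provide one state for each sign of $\Theta$. ∎

As an example, take $g_1=g_2=g>0$. Then $s=1/2$, $\kappa=P(|g_{12}|-g)/2$ and $\Lambda=4Pg+4\kappa$. As $x_0\to\infty$ and $Pg\to\infty$, the boundary between the symmetric and SSB phases is

$$
|g_{12}|-g=[1+o(1)]\,\frac2{PI}\left[\frac{C_\alpha\big(\int\psi\big)^2}{(2x_0)^{1+\alpha}}+\frac J{(Pg)^2}\right].\tag{26}
$$

The first term is the fractional version of the two-mode threshold [7]. It decays algebraically with the separation.

The second term comes from half-trapping. The potential produces an imbalance $w\simeq-U/\Lambda$ between the fields. The diffraction energy of this imbalance is inversely proportional to the power in the well, so it resists the emptying of either well. This mechanism dominates tunneling when $x_0^{1+\alpha}\gg\Lambda^2$, and moving the wells farther apart then no longer lowers the threshold to leading order.

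### C. Stability

**Theorem 3.** *For $\alpha>1$ and $\kappa>0$, the set of GS is orbitally stable in $H^{\alpha/2}$. When there are exactly one or two GS, each is orbitally stable. For every $\alpha\in(0,2)$, the states of Theorem 2 are spectrally stable.*

*Proof.* For $\alpha>1$, $H^{\alpha/2}$ is an algebra, so Eq. (1) is locally well posed there. Conservation of power and energy, with the Gagliardo–Nirenberg inequality, makes solutions global. The proof of Theorem 1(b) shows that all minimizing sequences are precompact, and the Cazenave–Lions argument [22] gives stability of the set of GS. Two distinct phase orbits are a positive distance apart, so by continuity a solution stays near the orbit where it started.

For spectral stability, write $\phi=\sqrt P\,(u+p+iq)e^{-i\mu z}$ with real pairs $p,q$. The linearized equations are

$$
\partial_zp=L_-q,\qquad \partial_zq=-L_+p,
$$

where $L_\pm$ are self-adjoint and $L_-u=0$. Small bounded perturbations are admissible, also for metastable GS, because $\sup\rho<M$. The second variation and a density argument therefore give $L_-\ge0$, and $L_+\ge0$ on $u^\perp$.

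The operators $L_\pm$ differ from $A-\mu$ by bounded potentials that decay at infinity. Any spectrum off the imaginary axis thus consists of eigenvalues. Suppose that $\lambda p=L_-q$ and $\lambda q=-L_+p$, with $\operatorname{Re}\lambda\ne0$. Then $p\perp u$, and

$$
\bar\lambda\langle q,L_-q\rangle+\lambda\langle p,L_+p\rangle=0 .
$$

Both quadratic forms are nonnegative, so taking the real part shows that both vanish. Hence $L_-q=0$, which gives $p=0$ and then $q=0$. ∎

Given any $\alpha\in(0,2)$, choose $sU_0\ge3/4$, take $x_0$ and $\Lambda$ large, and set $\kappa=2\kappa_c$. Then $g_1,g_2>0$, and Theorems 2 and 3 give a mirror pair of spectrally stable solitons that are asymmetric in both fields. The critical LI found in Ref. [13] at fixed couplings is therefore not a universal lower limit for stable SSB.

## IV. Conclusion

We have determined analytically when nonlinear coupling breaks the symmetry of the half-trapped fractional coupler. For $1<\alpha<2$ and $g_{12}<\min\{g_1,g_2\}$, SSB occurs at some power exactly when $g_{12}^2>g_1g_2$. For distant wells and large $\Lambda$, the threshold is given by Eq. (12) and the asymmetry of both fields by Eq. (13). The unique even GS is replaced by a stable mirror pair. For $\alpha\le1$, the same law describes metastable states that are spectrally stable.

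Theorem 2 is asymptotic. We have not estimated $K$, so we make no claim about its numerical accuracy at the values $x_0=3$ and $P=2$ used in Ref. [13]. We also have not counted the states within the vanishing relative window around $\kappa_c$, or for $\kappa/\kappa_c\to\infty$. Nonlinear stability for $\alpha\le1$ and the oscillations of centrally placed profiles remain open.
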